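\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}
\title{\large{BROKEN COLUMNS IN CUBE TILINGS OF $\mathbb R^n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{twr}{Theorem}
\newtheorem{lem}{Lemma}
\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\def\en{\mathbb{N}}
\newenvironment{pf}{\noindent{\bf Proof}.}{\hfill$\square$\medskip}

\begin{document}
\maketitle
\begin{abstract}
We prove that every tiling of $\er^7$ by translates of the unit cube contains a
column broken into at most two pieces, that is, a column in which some of the
cubes have been moved sideways, all by the same vector. In every dimension
$n\ge 2$, each cube tiling contains a column broken into at most $2^{n-2}$
pieces and, for each $m$, more than $m/n$ out of $m$ consecutive cubes of some
column. There are tilings in which more than $n^{1/3}/2$ pieces are needed.
Whether one piece suffices in dimension 7 is not decided.
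\end{abstract}

\section{Introduction}
\noindent
A column is a family $\{[0,1)^n+s+ke_i\colon k\in\zet\}$, where $s\in\er^n$ and
$e_1,\ldots,e_n$ is the standard basis. Minkowski's conjecture \cite{Min},
confirmed by Haj\'os \cite{H} in 1941, says that a lattice cube tiling always
contains a column. In 1930, Keller \cite{K} proposed that the lattice assumption
can be dropped. Most of the later work concerns a weaker statement, which asks
only for two cubes with a common $(n-1)$-dimensional face. Perron \cite{P}
established it for $n\le 6$ in 1940. Lagarias and Shor \cite{LS} refuted it for
$n\ge 10$ in 1992, and Mackey \cite{Ma} for $n\ge 8$ in 2002. In 2020,
Brakensiek, Heule, Mackey and Narv\'aez \cite{BHMN} proved it for $n=7$ with the
help of a computer. The conjecture on columns was proved for $n\le 6$ by
\L ysakowska and Przes\l awski \cite{LP} in 2008. Thus only dimension 7 is left.
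Bruce and \L aba \cite{BL} list this case as open, and we know of no later
progress on it.

In this note we ask how close to a column one can always get. Let us allow the
cubes of a column to be moved perpendicularly to its axis, and call the cubes
moved by the same vector a piece. Let $\kappa(n)$ be the least number such that
every cube tiling of $\er^n$ contains a column broken in this way into at most
$\kappa(n)$ pieces. The theorem of \cite{LP} says that $\kappa(n)=1$ for
$n\le 6$. Our main result (Theorem \ref{seven}) is
$$
\kappa(7)\le 2 .
$$
In particular, every cube tiling of $\er^7$ contains at least half of some
column, in the sense of upper density. By comparison, \cite{BHMN} provides two
adjacent cubes of a column, and \cite[Theorem 3]{LP} provides a broken column
with no bound on the number of pieces. The proof needs no computer. It does not
settle Keller's conjecture on columns in dimension 7, which is the assertion
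$\kappa(7)=1$.

We also show that a quantitative form of the conjecture holds in all dimensions.
For $n\ge 2$,
$$
\tfrac12 n^{1/3}<\kappa(n)\le 2^{n-2},
$$
and for each $m$, every cube tiling of $\er^n$ contains more than $m/n$ out of
$m$ consecutive cubes of some column. The proportion $1/n$ cannot be replaced by
$2n^{-1/3}$ (Theorems \ref{all} and \ref{example}).

Several of the ideas come from earlier work. In dimension 7 we follow Perron and
\cite{LP} in using Keller's theorem to force coordinates, and in picking a vector
that differs from a given one in as many places as possible. Lemma \ref{balance}
is essentially due to Kisielewicz and Przes\l awski \cite{KP}. The bound
$2^{n-2}$ adapts a pigeonhole argument of Bruce and \L aba \cite{BL}, which finds
two points on an axis-parallel line in a box of side greater than $2^{n-2}$. We
reduce this side to $n$ by means of the standard inequality between total
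influence and degree (see \cite{OD}). The examples are obtained by iterating
Mackey's tiling, using block substitution in the spirit of \cite{LS}.

\section{The existence of broken columns}
\noindent
We write $\en=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. As in \cite{LP}, a set
$T\subset\er^n$ \textit{determines a cube tiling} if the cubes $[0,1)^n+t$,
$t\in T$, form a partition of $\er^n$. Such a set is countable. From now on we
identify cubes with their translation vectors.

A set $S\subset\er^n$ is a \textit{broken column} in direction $i$ if
$s\mapsto s_i$ maps $S$ bijectively onto a coset of $\zet$. Two of its vectors
belong to the same \textit{piece} if they coincide outside the $i$-th coordinate.
A column is a broken column with one piece. We use the following known results.

\begin{twr}[Keller \cite{K}]\label{keller}
Let $T$ determine a cube tiling of $\er^n$. If $s,t\in T$ are distinct, then
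$s_i-t_i\in\zet\setminus\{0\}$ for some $i$.
\end{twr}

\begin{twr}[\L ysakowska and Przes\l awski \cite{LP}]\label{lp}
Let $T$ determine a cube tiling of $\er^n$.
\begin{itemize}
\item[(1)] If each of $\varepsilon_1,\ldots,\varepsilon_n\colon\er\to\en$ maps
every coset of $\zet$ bijectively onto $\en$, then
$t\mapsto(\varepsilon_1(t_1),\ldots,\varepsilon_n(t_n))$ maps $T$ onto $\en^n$.
\item[(2)] If $n\le 6$, then $T$ contains a column.
\end{itemize}
\end{twr}

\begin{twr}[Mackey \cite{Ma}]\label{mackey}
There is a set $M\subset(\frac12\zet)^8$ determining a cube tiling of $\er^8$
such that $M+2\zet^8=M$ and no two elements of $M$ differ by a vector $e_i$.
\end{twr}

A \textit{variable of direction} $i$ is a pair $(i,C)$, where $i\in[n]$ and $C$
is a coset of $\zet$ in $\er$. The \textit{$i$-variable} of a vector $t$ is
$(i,t_i+\zet)$. The set $\tau(t)$ of the $n$ variables of $t$ is its
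\textit{type}. We say that $t$ \textit{contains} these variables and
\textit{lacks} all the others. A \textit{selector} is a function $\omega$ that
assigns to each variable $(i,C)$ an element of $C$. A vector $t$ \textit{agrees}
with $\omega$ at its $i$-variable $v$ if $t_i=\omega(v)$.

Let $T$ determine a cube tiling of $\er^n$. For every selector $\omega$ there is
exactly one vector in $T$ that agrees with $\omega$ at all its variables. We
denote it by $t(\omega)$. Its uniqueness follows from Theorem \ref{keller}. For
its existence, apply Theorem \ref{lp}(1) to functions satisfying
$\varepsilon_i(\omega(i,C))=1$ for all $i$ and $C$, and take a vector that is
mapped to $(1,\ldots,1)$.

Let $v$ be the $i$-variable of $t(\omega)$. The \textit{$i$-line}, or
\textit{$v$-line}, at $\omega$ is the set of all vectors $t(\omega')$, where
$\omega'$ coincides with $\omega$ except possibly at $v$. For $j\ne i$, we say
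that there is an \textit{arrow} $i\to j$ at $\omega$ if some vector of this line
lacks the $j$-variable of $t(\omega)$. Finally, $g\in T$ is a
\textit{guard at $\omega$ in direction $j$} if its $j$-variable is the only one
of its variables at which it disagrees with $\omega$. For instance, every vector
of the $j$-line at $\omega$ other than $t(\omega)$ is such a guard. A guard
remains a guard when the selector is changed at variables which the guard lacks.

\begin{lem}\label{basic}
Let $\omega$ be a selector and let $v$ be the $i$-variable of $t(\omega)$.
\begin{itemize}
\item[(1)] A guard at $\omega$ in direction $j$ has the same $j$-variable as
$t(\omega)$. If this guard lacks $v$, then there is no arrow $i\to j$ at
$\omega$.
\item[(2)] All vectors of the $v$-line contain $v$. This line is a broken column,
and two of its vectors are in the same piece if and only if they have the same
type.
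\item[(3)] The arrows $i\to j$ and $j\to i$ do not both occur at $\omega$.
\end{itemize}
\end{lem}

\begin{pf}
(1) A guard $g$ is distinct from $t(\omega)$, so by Theorem \ref{keller} they have
a common variable at which $g$ disagrees with $\omega$. This can only be the
$j$-variable of $g$. If $g$ lacks $v$, the same applies to each of the selectors
defining the $v$-line.

(2) If $\omega'$ differs from $\omega$ exactly at $v$, then $t(\omega)$ is a guard
at $\omega'$ in direction $i$. Hence $t(\omega')$ contains $v$, and its $i$-th
coordinate is $\omega'(v)$. Its other coordinates are determined by its type and
by $\omega$.

(3) Let $w$ be the $j$-variable of $t(\omega)$. Suppose that a change of $\omega$
at $v$ gives a vector lacking $w$, and a change at $w$ gives a vector lacking
$v$. Both vectors agree with the selector obtained by making both changes, so
they are equal. But the first one contains $v$ by (2).
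\end{pf}

A \textit{cuboid} is a set $B=\{x_1,y_1\}\times\cdots\times\{x_n,y_n\}$, where
$x_i\ne y_i$ for all $i$. Its vertex $z$ is \textit{even} or \textit{odd}
according to the parity of $|\{i\colon z_i=y_i\}|$.

\begin{lem}\label{balance}
If a cuboid $B$ lies in a coset of $\zet^n$, then $T$ contains as many even
vertices of $B$ as odd ones.
\end{lem}

\begin{pf}
All vertices of $B$ have the same type. Fix a selector, and for $z\in B$ let
$\omega_z$ be obtained from it by giving the variables of this type the values
$z_1,\ldots,z_n$. For $u\in T$, the set $\{z\in B\colon t(\omega_z)=u\}$ is either
empty or a face of $B$ that extends in exactly those directions $i$ for which
$u_i-x_i\notin\zet$. These faces partition $B$. Those of dimension zero are the
points of $T\cap B$, and each of the others has equally many even and odd
vertices.
\end{pf}

\begin{twr}\label{all}
Let $T$ determine a cube tiling of $\er^n$, $n\ge2$. Let $t\in T$ and
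$A=T\cap(t+\zet^n)$.
\begin{itemize}
\item[(1)] $A$ contains a broken column with at most $2^{n-2}$ pieces.
\item[(2)] Let $Q=Q_1\times\cdots\times Q_n$ be a finite subset of $t+\zet^n$
containing $t$, and let $r_i$ be the largest number of points of $A\cap Q$ on a
straight line parallel to $e_i$. Then
$$
\frac{r_1}{|Q_1|}+\cdots+\frac{r_n}{|Q_n|}>1 .
$$
In particular, for each $m\in\en$ the set $A$ contains more than $m/n$ out of $m$
consecutive vectors of some column.
\end{itemize}
\end{twr}

\begin{pf}
(1) Suppose the contrary. We build a cuboid with $x_i=t_i$ by choosing
$y_1,\ldots,y_n$ in turn. Given $y_1,\ldots,y_{i-1}$, let $V_i$ consist of those
points of
$$
\{t_1,y_1\}\times\cdots\times\{t_{i-1},y_{i-1}\}\times\{t_i\}\times\cdots\times\{t_n\}
$$
that differ from $t$ in an even number of places. Then $|V_i|\le 2^{n-2}$. If
$V_i+ke_i$ met $A$ for every $k\in\zet$, then $A$ would contain a broken column
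with at most $|V_i|$ pieces. So there is an integer $k_i$ with
$(V_i+k_ie_i)\cap A=\emptyset$, and $k_i\ne0$ because $t\in V_i\cap A$. Put
$y_i=t_i+k_i$. Every odd vertex of the resulting cuboid lies in $V_i+k_ie_i$,
where $i$ is the last place at which it differs from $t$. Thus $T$ contains the
even vertex $t$ and no odd vertex, contrary to Lemma \ref{balance}.

(2) Consider the real functions on $Q$ with the usual inner product. Let $f$ be
the indicator of $A\cap Q$, and let $E_i$ be the operator of averaging over the
$i$-th coordinate. The $E_i$ are commuting orthogonal projections, so $f$ is the
sum of the pairwise orthogonal functions
$$
f_R=\prod_{i\in R}E_i\prod_{i\notin R}(I-E_i)\,f,\qquad R\subseteq[n].
$$
The number $f_\emptyset(x)$ is the average over $y\in Q$ of the alternating sum of
the $2^n$ values $f(z)$ obtained by choosing $z_i=x_i$ or $z_i=y_i$ for each $i$.
This sum vanishes trivially if $x_i=y_i$ for some $i$, and by Lemma \ref{balance}
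otherwise. Hence $f_\emptyset=0$. Moreover, $f_{[n]}$ is a positive constant.
Therefore
$$
|A\cap Q|=\sum_R\|f_R\|^2<\sum_R|R|\,\|f_R\|^2=\sum_{i=1}^n\langle E_if,f\rangle
\le |A\cap Q|\sum_{i=1}^n\frac{r_i}{|Q_i|}.
$$
For the last assertion, let each $Q_i$ consist of $m$ consecutive elements of
$t_i+\zet$.
\end{pf}

The next theorem shows that the dependence on the dimension cannot be avoided.

\begin{twr}\label{example}
Let $r\ge0$ be an integer and let $n\ge 8^r$. There is a set $T$ determining a
cube tiling of $\er^n$ such that $t,\,t+ke_i\in T$ implies $k\in 2^r\zet$.
Consequently, $T$ contains at most one out of any $2^r$ consecutive vectors of a
column, and every broken column in $T$ has at least $2^r$ pieces.
\end{twr}

\begin{pf}
If $T\subset\er^n$ has the required property, choose $\theta\in\er^n$ such that
$k\theta\notin T-T$ for all integers $k\neq 0$. Then
$\{(t+k\theta,k)\colon t\in T,\ k\in\zet\}$ has this property in $\er^{n+1}$. So
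we may assume that $n=8^r$. For $r=0$ take $T=\zet$. Suppose that $T\subset\er^n$
has been found for $r$. Put
$$
h(t)=\lfloor t_1/2^r\rfloor+\cdots+\lfloor t_n/2^r\rfloor ,
$$
and choose $\theta\notin T-T+\zet^n$. Let $B(0)$ and $B(1)$ consist of those
$t\in T$ for which $h(t)$ is even and odd, respectively. Let
$B(\frac12)=B(0)+\theta$ and $B(\frac32)=B(1)+\theta$. These four sets are pairwise
disjoint. With $M$ as in Theorem \ref{mackey} and $M_0=M\cap[0,2)^8$, define
$$
T'=\bigcup_{y\in M_0}B(y_1)\times\cdots\times B(y_8)\subset\er^{8n}.
$$

Let $x=(x^1,\ldots,x^8)\in(\er^n)^8$. Each $x^i$ lies in exactly one cube given by
$B(0)\cup B(1)$ and in exactly one given by $B(\frac12)\cup B(\frac32)$. Let
$\omega(i,\zet)\in\{0,1\}$ and $\omega(i,\frac12+\zet)\in\{\frac12,\frac32\}$ be
the labels of the sets from which these two cubes come. The cubes of $T'$
containing $x$ correspond bijectively to the vectors of $M$ that agree with
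$\omega$. There is exactly one such vector, so $T'$ determines a cube tiling.

Suppose that two vectors of $T'$ differ by $k\ne0$ in one coordinate of the $i$-th
block and coincide elsewhere. Let $y,y'\in M_0$ be their labels. Then $y_j=y'_j$
for $j\ne i$. By Theorem \ref{keller}, $k$ is an integer, so $y_i-y_i'\in\zet$ by
the choice of $\theta$. Since $y-y'\ne\pm e_i$, we get $y_i=y_i'$. The $i$-th
blocks therefore come from vectors $t,t'\in T$ which differ by $k$ in a single
coordinate and for which $h(t)-h(t')$ is even. By the inductive assumption
$k\in2^r\zet$, and so $h(t)-h(t')=\pm k/2^r$. Thus $k\in2^{r+1}\zet$.
\end{pf}

The largest admissible $r$ satisfies $2^r>\frac12n^{1/3}$, which gives the bounds
stated in the introduction.

\section{The existence of columns in two pieces}
\noindent
Throughout this section $T$ determines a cube tiling of $\er^7$ and contains no
broken column with at most two pieces. We are going to reach a contradiction. By
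Lemma \ref{basic}(2),
\begin{equation}\label{three}
\text{at least three types occur on every line.}
\end{equation}

A vector $c\in T$ has a \textit{simple arrow} $j\Rightarrow l$ if there is
$u\in T$ such that
$$
u_j-c_j\in\zet\setminus\{0\},\qquad u_l-c_l\notin\zet,\qquad
u_i=c_i\quad\text{for } i\ne j,l .
$$
If the types of two vectors of a $j$-line differ in direction $l$ only, then both
vectors have the simple arrow $j\Rightarrow l$.

Suppose that we are given a set $F\subseteq[7]$, a selector $\omega_0$, and one
variable of each direction in $F$, which we call \textit{locked}. All the other
variables with directions in $F$ are \textit{free}. A selector is
\textit{admissible} if it differs from $\omega_0$ at free variables only. These
data form a \textit{trap of size} $|F|$ if
\begin{itemize}
\item[(a)] the coordinates of $t(\omega)$ outside $F$ are the same for all
admissible $\omega$;
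\item[(b)] $t(\omega_0)$ contains a free variable.
\end{itemize}

\begin{lem}\label{traps}
If some $c\in T$ has a simple arrow, then there is a trap of size $5$. If $c$ has
simple arrows $j\Rightarrow l$ and $j'\Rightarrow l$ with $j\ne j'$, or simple
arrows $j\Rightarrow l$ and $l\Rightarrow k$, then there is a trap of size $4$.
\end{lem}

\begin{pf}
Let $b\in T$, $i\in[7]$ and $J\subseteq[7]\setminus\{i\}$. Suppose that there is no
arrow from $i$ to $J$ at any $\omega$ with $t(\omega)=b$. We claim that there is a
trap with $F=[7]\setminus(J\cup\{i\})$. Lock the variables of $b$ with directions
in $F$. Take a selector giving $b$ and, using (\ref{three}), change it at the
$i$-variable of $b$ to a selector $\omega_0$ with $\tau(t(\omega_0))\ne\tau(b)$.
Restoring the value $b_i$ turns any admissible $\omega$ into a selector giving
$b$. Hence $t(\omega)$ contains the variables of $b$ with directions in
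$J\cup\{i\}$. This yields both (a) and (b).

Now let $u$ witness the simple arrow $j\Rightarrow l$ of $c$, and let $s$ belong to
the $l$-line at a selector giving $c$. Then $s_l-u_l\notin\zet$, and for
$i\ne j,l$ the difference $s_i-u_i=s_i-c_i$ is zero or non-integral. By Theorem
\ref{keller}, $s_j-u_j\in\zet$, so $s$ contains the $j$-variable of $c$. Thus the
claim applies to $b=c$, $i=l$ and $J=\{j\}$. If $c$ also has $j'\Rightarrow l$, it
applies with $J=\{j,j'\}$.

Finally, let $u$ witness $j\Rightarrow l$ and let $b$ witness $l\Rightarrow k$.
Theorem \ref{keller} applied to $u$ and $b$ shows that $k\ne j$. Let $s$ belong to
the $k$-line at a selector giving $b$. Then $s_k-c_k=s_k-u_k\notin\zet$, and for
$i\ne k$ the difference $s_i-b_i$ is zero or non-integral. Applied to $s$ and $c$,
Theorem \ref{keller} gives $s_l-c_l\in\zet$. Hence $s_l-u_l\notin\zet$, and the same
theorem applied to $s$ and $u$ gives $s_j-u_j\in\zet$. So the claim applies to $b$,
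$i=k$ and $J=\{j,l\}$.
\end{pf}

Fix a trap, and let $D(t)$ be the set of free variables of $t$. For admissible
$\omega$, the type of $t(\omega)$ is determined by $D(t(\omega))$. The
\textit{depth} $d\ge1$ of the trap is the largest value of $|D(t(\omega))|$ over
admissible $\omega$. An admissible selector attaining it, and its vector, are
called \textit{maximal}.

Let $\omega$ be maximal and let $c=t(\omega)$. For $v,w\in D(c)$ we write $v\to w$
if there is an arrow at $\omega$ from the direction of $v$ to that of $w$. The
selectors defining the $v$-line are admissible. Each $v\in D(c)$ has an arrow to
some element of $D(c)$, for otherwise maximality would give $D(s)=D(c)$ for all
$s$ on the $v$-line. We call $v$ \textit{thin} if it has exactly one such arrow
$v\to w$. In this case every $s$ on the $v$-line satisfies
$$
D(s)=(D(c)\setminus\{w\})\cup P,\qquad |P|\le1,
$$
where the union is disjoint. We call $P$ the \textit{tip} of $s$. By
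(\ref{three}), the line has at least three different tips, one of which is
$\{w\}$. The vectors with non-empty tips are maximal.

\begin{lem}\label{depth}
There is no trap of size at most $4$. Every trap of size $5$ has depth $5$.
\end{lem}

\begin{pf}
Consider a trap with $|F|\le5$ and $d\le4$. Let $\omega$ be maximal and let
$c=t(\omega)$. Lemma \ref{basic}(3) implies that $d\ge3$.

We first find thin $v,w\in D(c)$ with $v\to w$. If $d=3$, the arrows within $D(c)$
form a cycle and all three variables are thin. If $d=4$, there are at most six
arrows within $D(c)$, so there are two thin variables $v,v'$, say $v\to w$ and
$v'\to w'$. If $w=v'$ or $w'=v$, we are done. If $w=w'$, then $w$ is thin.
Otherwise the four variables are distinct, and one of $w,w'$ is thin, since we
cannot have both $w\to w'$ and $w'\to w$.

So let $v\to w\to x$, where $v$ and $w$ are thin. On the $w$-line take any vector
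$c'=t(\omega')$ with a tip $\{z\}$, $z\ne x$. On the $v$-line take a vector $u$
whose tip is neither $\{w\}$ nor $\{z\}$. Then $u$ and $c$ are guards at $\omega'$
in the directions of $v$ and $w$, and both lack $z$. Hence at the maximal selector
$\omega'$ there is no arrow from $z$ to $v$ or $w$. This is impossible for $d=3$.
Thus $d=4$, and we may write
$$
D(c)=\{v,w,x,y\},\qquad D(c')=\{v,w,z,y\},
$$
where $z$ is thin at $\omega'$ and $z\to y$.

Suppose that the $z$-line at $\omega'$ has a vector $t(\omega'')$ with a tip
$\{z'\}$, $z'\ne x,y$. Its free variables $v,w,z,z'$ have different directions. A
variable forming a tip of the $v$-line at $\omega$ has either the direction of $w$
or a direction of $F$ not used by $D(c)$, and there is at most one unused
direction. So at most one of $\{z\},\{z'\}$ is a tip of the $v$-line, and $u$ can
be chosen to lack $w$, $z$ and $z'$. Then $u,c,c'$ are guards at $\omega''$ in the
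directions of $v,w,z$, and all of them lack $z'$. Hence $z'$ has no arrow to
$v$, $w$ or $z$ at the maximal selector $\omega''$, a contradiction.

Consequently, the tips of the $z$-line are exactly $\{y\}$, $\{x\}$ and
$\emptyset$. In particular, $x$ and $z$ occur in one vector and have different
directions. Therefore $|F|=5$, and $z$ has the direction $m\in F$ not used by
$D(c)$. This proves the first assertion of the lemma.

Since $z$ was arbitrary, every tip of the $w$-line other than $\{x\}$ is empty or
consists of a variable of direction $m$. There is such a tip different from
$\{z\}$, so $c'$ has a simple arrow from the direction of $w$ to $m$. The empty tip
of the $z$-line gives $c'$ a simple arrow from $m$ to the direction of $y$. By
Lemma \ref{traps} there is a trap of size 4, contrary to the first assertion.
\end{pf}

By Lemmas \ref{traps} and \ref{depth},
\begin{equation}\label{nopath}
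\text{no vector of $T$ has two simple arrows of the form $j\Rightarrow l$,
$l\Rightarrow k$.}
\end{equation}

In a trap of size 5, a maximal vector $c=t(\omega)$ has a free variable in every
direction of $F$. So we may speak of thin directions instead of thin variables. By
(a), every arrow at $\omega$ that starts in $F$ ends in $F$. Hence, if $j$ is thin
and $j\to l$, then every vector of the $j$-line has the simple arrow
$j\Rightarrow l$. Once $c$ is fixed, we call a variable with direction in $F$
\textit{old} if it is locked or belongs to $\tau(c)$, and \textit{new} otherwise.
Each direction of $F$ has exactly two old variables, and all new variables are
free.

\begin{lem}\label{two}
Consider a trap of size $5$ with $F=\{j,j',l,p,q\}$ and a maximal vector
$c=t(\omega)$. Let $g$ and $g'$ be guards at $\omega$ in directions $j$ and $j'$.
Suppose that both lack the $l$-variable of $c$, and that their $p$- and
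$q$-variables are old. Then $c$ has a simple arrow $l\Rightarrow p$ or
$l\Rightarrow q$.
\end{lem}

\begin{pf}
By Lemma \ref{basic}(1), the types on the $l$-line differ only in directions $p$
and $q$. Suppose that a vector $t(\omega')$ of this line has a new variable, say
of direction $p$. Then $g,g',c$ are guards at $\omega'$ in directions $j,j',l$, and
they lack all new variables of directions $p$ and $q$. So the types on the
$p$-line at $\omega'$ differ only in direction $q$. By (\ref{three}), this line has
a vector $t(\omega'')$ whose $q$-variable is new as well. The vectors $g,g',c$ are
still guards at $\omega''$. Hence at $\omega''$ the only possible arrow from $p$ is
$p\to q$, and the only possible arrow from $q$ is $q\to p$. Both occur by
(\ref{three}), which contradicts Lemma \ref{basic}(3).

Thus only the four pairs of old variables can appear in directions $p,q$ on the
$l$-line. At least three of them do, and so one differs from the pair of $c$ in
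exactly one place.
\end{pf}

\begin{twr}\label{seven}
Every cube tiling of $\er^7$ contains a broken column with at most two pieces.
\end{twr}

\begin{pf}
Let $T$ be a counterexample, as above. The vectors $t\in T$ with $-1<t_7\le0$, with
their last coordinates deleted, determine a cube tiling of $\er^6$. It contains a
column by Theorem \ref{lp}(2). The corresponding vectors of $T$ do not form a
column, so two of them have different last coordinates. The difference of these
coordinates is not an integer, and we obtain a simple arrow. By Lemmas \ref{traps}
and \ref{depth}, there is a trap of size 5 and depth 5. We fix it and distinguish
two cases.

\medskip
\noindent
\textit{Case 1.} Some direction is thin at some maximal selector $\omega$.
\medskip

Let $c=t(\omega)$, let $j$ be thin with $j\to l$, and put $R=F\setminus\{j,l\}$. On
the $j$-line choose a maximal vector $c'=t(\omega')$ whose $l$-variable differs
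from that of $c$. Both $c$ and $c'$ have the simple arrow $j\Rightarrow l$. By
(\ref{nopath}), $l$ is thin neither at $\omega$ nor at $\omega'$. The arrows at
$\omega$ have the following properties.

\smallskip
(i) \textit{At most one $p\in R$ has an arrow to $l$.} Indeed, $l$ has at least two
arrows, and they end in $R$.

\smallskip
(ii) \textit{At most one $p\in R$ has an arrow to $j$ and none to $l$.} For such a
$p$, the $p$-line has a vector that lacks the $j$-variable of $c$ and contains its
$l$-variable. This vector is a guard at $\omega'$ in direction $p$, and it lacks
the $l$-variable of $c'$. So there is no arrow $l\to p$ at $\omega'$. There is no
arrow $l\to j$ at $\omega'$ either. Two such directions $p$ would therefore make
$l$ thin at $\omega'$.

\smallskip
(iii) \textit{Every $p\in R$ has an arrow ending in $R$.} Suppose that all arrows
from $p$ end in $\{j,l\}$. If there is no arrow $p\to l$, then $c$ has the simple
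arrow $p\Rightarrow j$, contrary to (\ref{nopath}). If $p\to l$, take vectors of
the $j$-line and of the $p$-line that lack the $l$-variable of $c$. In both
directions of $R\setminus\{p\}$ they contain the variables of $c$. By Lemma
\ref{two}, $c$ has a simple arrow starting at $l$, again contrary to
(\ref{nopath}).

\smallskip
By (iii), the arrows within $R$ form a cycle. By (i) and (ii), some $p\in R$ has an
arrow neither to $j$ nor to $l$, and so it is thin. Write the cycle as
$p\to q\to r\to p$. By (\ref{nopath}), neither $q$ nor $r$ is thin, so each of them
has an arrow to $j$ or to $l$. By (ii),
\begin{equation}\label{tol}
q\to l\quad\text{or}\quad r\to l .
\end{equation}

We have shown that for any arrow at $\omega$ starting at a thin direction, the
three remaining directions form a cycle and one of them has an arrow to the end
of that arrow. Let us apply this to $p\to q$. The cycle on $\{j,l,r\}$ must be
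$j\to l\to r\to j$. One of $j,l,r$ has an arrow to $q$. It is not $j$, which is
thin, and it is not $r$, because $q\to r$. Thus $l\to q$ and $l\to r$, which
contradicts (\ref{tol}) and Lemma \ref{basic}(3).

\medskip
\noindent
\textit{Case 2.} No direction is thin at any maximal selector.
\medskip

Let $c=t(\omega)$ be maximal. At least two arrows start at each direction of $F$,
and there are at most ten arrows within $F$. So they form a regular tournament on
five vertices. This tournament is unique up to isomorphism, and we may label $F$
by the residues modulo 5 so that the arrows are $i\to i+1$ and $i\to i+2$. Choose
$g$ on the $3$-line and $g'$ on the $4$-line, both lacking the $0$-variable of $c$.
The type of $g$ can differ from that of $c$ only in directions $4$ and $0$, and the
type of $g'$ only in directions $0$ and $1$.

Suppose that a vector $t(\omega')$ of the $0$-line has a new $2$-variable. Then
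$c,g,g'$ are guards at $\omega'$ in directions $0,3,4$, and they lack this
variable. So all vectors of the $2$-line at $\omega'$ contain the $0$-, $3$- and
$4$-variables of $c$, and their types differ only in direction $1$. By
(\ref{three}), one of them has a free $1$-variable. Its selector is maximal, and
the direction $2$ is thin there, contrary to the assumption of this case.

By symmetry, for every $i$ all vectors of the $i$-line have old $(i+2)$-variables.
In particular, the $1$-variable of $g'$ is old. Lemma \ref{two} now applies to $g$
and $g'$, and shows that $c$ has a simple arrow $0\Rightarrow1$ or
$0\Rightarrow 2$. By symmetry again, $c$ has a simple arrow starting at each
direction of $F$. This contradicts (\ref{nopath}).
\end{pf}

\end{document}
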